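\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fan}{{\mathscr F}}
\newcommand{\Col}{{\mathcal F}}
\newcommand{\Cone}{{\mathcal C}}
\newcommand{\Val}{{\mathcal W}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Spherical embeddings for non-reductive groups, by reduction to a Levi subgroup}
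\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 14M17}

\begin{abstract}
Let $P$ be a connected linear algebraic group, and $P/H$ a homogeneous space which is spherical under a Levi subgroup $G$. We give a short proof of Pezzini's theorem that the $P$-equivariant embeddings of $P/H$ are classified by strictly convex colored $P$-fans. The embedding attached to such a fan is the union of the $P$-translates of the classical simple $G$-embeddings attached to its cones. The proof that these translates form a variety involves no combinatorics.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant embeddings of a spherical homogeneous space of a reductive group are classified by colored fans. This goes back to Luna and Vust~\cite{LV83}, and the standard account is Knop's~\cite{Kn91}. Pezzini~\cite[Theorem~4.15]{Pe26} has recently obtained a classification for any connected linear algebraic group $P$, provided that the homogeneous space $P/H$ is spherical under a Levi subgroup $G$. It says that a $P$-embedding is determined by the colored cones of the $G$-orbits with $P$-stable closure, and that the families of cones arising in this way are exactly the strictly convex \emph{colored $P$-fans}.

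The proof in~\cite{Pe26} goes through Knop's arguments again with $P$ in place of $G$. It builds a variety from the generators of a dual cone, and then has to compute its $B$-eigenfunctions, prove that it is normal and birational to $P/H$, and identify its colored cone. It also relies on Sumihiro's equivariant completion~\cite{Su74}, and on the results of~\cite{Pe17} on $P$-toroidal embeddings and on the lifting of valuations.

In this paper we give a proof, Theorem~\ref{thm:classification} below, in which these steps disappear. A strictly convex colored cone $\sigma$ already comes with a simple $G$-embedding $S_\sigma$. This variety is normal, and has the right function field and the right colored cone. It only lacks an action of $P$, which we obtain by adding its translates. The embedding with colored $P$-fan $\Fan$ is
\[
\bigcup_{\sigma\in\Fan} P\cdot S_\sigma .
\]
The key step is Proposition~\ref{prop:translates}: the translates of a normal affine variety birational to $P/H$ form a $P$-embedding as soon as each of its prime divisors either is a divisor of $P/H$ or gives a $P$-invariant valuation. Sphericity plays no role in it. The same argument tells which complete $G$-embeddings are $P$-embeddings (Corollary~\ref{cor:complete}), which answers the complete case of a question in~\cite[Remark~4.17]{Pe26}.

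Our tools are not new. Viewing varieties as sets of local rings, and testing separatedness with invariant valuations, are ideas of~\cite{LV83}; see also~\cite[\S12]{Ti11}. These sources characterize the local rings occurring in embeddings by their stability under the Lie algebra. Proposition~\ref{prop:translates} is a divisorial variant of that criterion, and a relative of Weil's regularization theorem~\cite{We55}. The projective map in its proof is the one used in~\cite{Su74}, \cite[Theorem~3.1]{Kn91} and~\cite[Theorem~4.9]{Pe26}. Our contribution is to apply it to a variety that is already known, so that normality replaces all computations.

From~\cite{Pe17,Pe26} we take only definitions. Besides textbook algebraic geometry, we use the linearization of line bundles and the reductive theory recalled in Section~\ref{s:notations}. The latter is also the starting point of~\cite{Pe26}, except that the existence of $S_\sigma$ is reproved there rather than quoted. For a fair comparison we add a short proof of this classical fact in Section~\ref{s:simple}, which is not needed otherwise.

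\section{Notations and classical results}\label{s:notations}

The ground field is $\CC$. Varieties are irreducible and separated, and subvarieties are closed. Let $P$ be a connected linear algebraic group, $G$ a Levi subgroup of $P$, and $B$ a Borel subgroup of $G$. We fix a homogeneous space $Y=P/H$ with an open $B$-orbit, and write $O$ for its open $G$-orbit and $K=\CC(Y)$. Valuations of $K$ are discrete, $\QQ$-valued and zero on $\CC^*$. The trivial valuation is allowed, and $v(0)=\infty$.

Every line bundle on $Y$ has a positive power which is $P$-linearizable, and the sections of a $P$-linearized line bundle form a union of finite-dimensional rational $P$-modules~\cite[\S2]{KKLV89}.

A \emph{model} is a variety with function field $K$. We identify it with the set of the local rings of its subvarieties, which are subrings of $K$. Then the intersection of two models is a non-empty open subset of both: it is the largest open subset on which the natural birational map is an isomorphism. The \emph{center} of a valuation $v$ on a model is the subvariety whose local ring is dominated by the ring of $v$. It is unique if it exists, and it exists if the model is complete.

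The group $P$ acts on $K$, hence on its subrings, so that $PU=\bigcup_{p\in P}pU$ is a well-defined set of local rings for any model $U$. A \emph{$P$-model} is a model with a regular action of $P$ inducing the given action on $K$. Any $P$-model contains $Y$, because it meets $Y$ in a non-empty $P$-stable open subset. Thus the \emph{$P$-embeddings} of $Y$, that is, the normal $P$-varieties containing $Y$ as an open orbit, are the normal $P$-models. With our identification, two of them are isomorphic as embeddings precisely when they are equal. The same applies to the \emph{$G$-embeddings} of $O$, and every $P$-embedding is also a $G$-embedding.

Let $\Xi$ be the lattice of weights of the $B$-eigenvectors in $K$, and $N=\Hom(\Xi,\QQ)$. Restricting a valuation $v$ to the $B$-eigenvectors gives $\rho(v)\in N$. For a prime divisor $D$ with valuation $v_D$ we write $\rho(D)=\rho(v_D)$. Let $V_G$ be the image under $\rho$ of the set of $G$-invariant valuations. The \emph{colors} are the $B$-stable prime divisors of $O$, identified with their closures in any $G$-embedding.

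A \emph{colored cone} is a pair $\sigma=(\Cone,\Col)$, where $\Col$ is a set of colors, $\Cone$ is a convex cone generated by $\rho(\Col)$ and a finite subset of $V_G$, and the relative interior $\Cone^\circ$ meets $V_G$. It is \emph{strictly convex} if $\Cone$ contains no line and $0\notin\rho(\Col)$. Its \emph{colored faces} are the colored cones $(\Cone',\Col\cap\rho^{-1}(\Cone'))$ with $\Cone'$ a face of $\Cone$.

For an orbit $Z$ of a $G$-embedding $X$, let $\Cone_Z$ be the cone generated by the $\rho(D)$, where $D$ runs over the $B$-stable prime divisors containing $Z$, and let $\Col_Z$ be the set of colors containing $Z$. We put $\sigma_Z=(\Cone_Z,\Col_Z)$, and denote by $\Fan(X)$ the set of all the $\sigma_Z$.

\begin{theorem}[{Luna--Vust; see~\cite[\S\S1--3 and~5]{Kn91}}]\label{thm:LV}
\leavevmode
\begin{enumerate}
\item\label{LV:val} The map $\rho$ is injective on $G$-invariant valuations, and $V_G$ is a convex cone.
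\item\label{LV:center} A $G$-embedding has finitely many orbits $Z$, and each $\sigma_Z$ is a strictly convex colored cone. A $G$-invariant valuation $v$ has center $\overline Z$ if and only if $\rho(v)\in\Cone_Z^\circ$.
\item\label{LV:simple} For each strictly convex colored cone $\sigma=(\Cone,\Col)$ there is a unique $G$-embedding $S_\sigma$ having only one closed orbit, with colored cone $\sigma$. The set $\Fan(S_\sigma)$ consists of the colored faces of $\sigma$. If $E$ is a $G$-stable prime divisor of $S_\sigma$, then $\rho(E)$ spans an extremal ray of $\Cone$ disjoint from $\rho(\Col)$.
\item\label{LV:open} In any $G$-embedding, the orbits whose closure contains a given orbit $Z$ form an open subset, equal to $S_{\sigma_Z}$.
\end{enumerate}
\end{theorem}

\section{Invariant valuations and the $P$-valuation cone}

We start with two elementary properties of invariant valuations.

\begin{lemma}\label{lemma:sections}
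Let $Q$ be a subgroup of $P$, let $v$ be a $Q$-invariant valuation, and let $t$ be a non-zero section of a $P$-linearized line bundle on $Y$. Then $v(qt/t)=0$ for all $q\in Q$. In particular $v(t'/t)\geq0$ for all $t'$ in the $Q$-module generated by $t$.
\end{lemma}
\begin{proof}
The identity $qq't/t=q(q't/t)\cdot(qt/t)$ shows that $q\mapsto v(qt/t)$ is a homomorphism $Q\to\QQ$. The functions $qt/t$ span a finite-dimensional space, and non-zero functions with pairwise distinct values under $v$ are linearly independent. So this homomorphism has finite image, and is therefore zero.
\end{proof}

\begin{lemma}\label{lemma:centers}
A subvariety $W$ of a $P$-model $X$ is $P$-stable if and only if it is the center of a $P$-invariant valuation.
\end{lemma}
\begin{proof}
The center of an invariant valuation is stable by uniqueness. Conversely, let $W$ be $P$-stable. If $W=X$, take the trivial valuation. Otherwise $P$ acts on the normalized blow-up of $X$ along $W$. Some component of the exceptional divisor maps onto $W$, and it is $P$-stable since $P$ is connected. Take its valuation.
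\end{proof}

In~\cite{Pe17,Pe26} the \emph{$P$-valuation cone} $V_P$ is defined as follows. Choose a complete $P$-embedding $X$ which is \emph{$P$-toroidal}, meaning that its $B$-stable prime divisors containing a $P$-orbit are all $P$-stable. Then $V_P$ is the union of the cones $\Cone_Z$ of those $G$-orbits $Z\subseteq X$ whose closure is $P$-stable. We will use the following description instead. It is~\cite[Corollary~4.10]{Pe26}, where it is deduced from the construction of embeddings; here is a direct proof.

\begin{proposition}\label{prop:VP}
The set $V_P$ is the image under $\rho$ of the set of $P$-invariant valuations.
\end{proposition}
\begin{proof}
A $P$-invariant valuation $v$ has a center on $X$. This center is $P$-stable, so it is the closure of a $G$-orbit $Z$, and $\rho(v)\in\Cone_Z\subseteq V_P$ by Theorem~\ref{thm:LV}(\ref{LV:center}).

Conversely, if $\overline Z$ is $P$-stable then so are the divisors defining $\Cone_Z$, because $X$ is $P$-toroidal. So any point of $\Cone_Z$ is a sum $\rho(v_1)+\dots+\rho(v_r)$ with all $v_i$ invariant under $P$. By Theorem~\ref{thm:LV}(\ref{LV:val}) this sum is $\rho(v)$ for a $G$-invariant valuation $v$. We show that $v$ is $P$-invariant.

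Let $s$ be a non-zero section of a $P$-linearized line bundle $L$, let $c\in\QQ$, and put
\[
M=\{t\in H^0(Y,L)\mid v(t/s)\geq c\}.
\]
This is a $G$-module by Lemma~\ref{lemma:sections}. Let $t\in M$ be a $B$-eigenvector, and $t'$ a $B$-eigenvector in the $P$-module generated by $t$. The same lemma gives $v(t'/t)=\sum_i v_i(t'/t)\geq0$, so $t'\in M$. Every rational $G$-module is generated by its $B$-eigenvectors. Hence $M$ contains the $P$-module generated by each such $t$, and is the sum of these modules. So $M$ is $P$-stable.

Since $c$ is arbitrary, we have $v(pt/s)=v(t/s)$ for all sections $t$ and all $p\in P$, and therefore $v(pt/ps)=v(t/s)$. Any element of $K$ is of the form $t/s$ for a suitable $L$, so $v$ is $P$-invariant.
\end{proof}

\begin{definition}[{\cite[Definition~4.6]{Pe26}}]
\leavevmode
\begin{enumerate}
\item A colored cone $(\Cone,\Col)$ is \emph{$P$-equivariant} if $\Cone$ has a finite generating set made of $\rho(\Col)$, of points $\rho(D)$ with $D$ a $G$-stable prime divisor of $Y$, and of points of $V_P$. It is \emph{$P$-invariant} if moreover $\Cone^\circ$ meets $V_P$.
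\item A \emph{colored $P$-fan} is a non-empty finite set of $P$-invariant colored cones, closed under taking $P$-invariant colored faces, such that each point of $V_G$ is in the relative interior of at most one of them. It is \emph{strictly convex} if its members are.
\item The set of $P$-invariant members of $\Fan(X)$ is denoted by $\Fan(X)^\uparrow$.
\end{enumerate}
\end{definition}

\begin{proposition}[{cf.~\cite[Proposition~4.12]{Pe26}}]\label{prop:orbits}
Let $Z$ be a $G$-orbit of a $P$-embedding $X$. Then $\sigma_Z$ is $P$-equivariant, and it is $P$-invariant if and only if $\overline Z$ is $P$-stable.
\end{proposition}
\begin{proof}
A $G$-stable prime divisor of $X$ either meets $Y$, or is a component of $X\smallsetminus Y$ and hence $P$-stable. By Proposition~\ref{prop:VP} this gives the first assertion. By the same proposition and Theorem~\ref{thm:LV}(\ref{LV:center}), the set $\Cone_Z^\circ$ meets $V_P$ if and only if $\overline Z$ is the center of a $P$-invariant valuation. Now apply Lemma~\ref{lemma:centers}.
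\end{proof}

\section{The classification by colored $P$-fans}

We come to the key step.

\begin{proposition}\label{prop:translates}
Let $U$ be a normal affine model. Suppose that for each prime divisor $E$ of $U$, the valuation $v_E$ either is $P$-invariant or is the valuation of a prime divisor of $Y$. Then $PU$ is a $P$-embedding.
\end{proposition}
\begin{proof}
Choose non-zero generators $f_0=1,f_1,\dots,f_n$ of the algebra $\CC[U]$. Let $\delta$ be a positive multiple of the sum of their divisors of poles on $Y$, such that $\OO_Y(\delta)$ has a $P$-linearization. Let $s$ be the canonical section of $\OO_Y(\delta)$, and $V$ the finite-dimensional $P$-module generated by the sections $f_0s,\dots,f_ns$.

We claim that $t/s\in\CC[U]$ for all $t\in V$. Since $U$ is normal, it suffices to check that $v_E(t/s)\geq0$ for each prime divisor $E$ of $U$. If $v_E=v_D$ for a prime divisor $D$ of $Y$, then no $f_i$ has a pole along $D$. So $s$ does not vanish along $D$, and the inequality holds. If $v_E$ is $P$-invariant, then Lemma~\ref{lemma:sections} gives
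\[
v_E\bigl(p(f_is)/s\bigr)=v_E(f_i)\geq0\qquad\text{for all } p\in P,
\]
and the sections $p(f_is)$ span $V$. This proves the claim.

The sections in $V$ have no common zero, because $Y$ is homogeneous. So they define a $P$-equivariant morphism $Y\to\PP(V^*)$. Let $X$ be the closure of its image. The coordinate ring of the affine open subset $\{s\neq0\}$ of $X$ is the subalgebra of $K$ generated by the functions $t/s$ with $t\in V$. It contains the $f_i$, so by the claim it equals $\CC[U]$. Thus $X$ is a $P$-model containing $U$ as an open subset, and $PU$ is a normal $P$-stable open subset of $X$.
\end{proof}

\begin{corollary}\label{cor:simple}
If $\sigma$ is a strictly convex $P$-equivariant colored cone, then $PS_\sigma$ is a $P$-embedding.
\end{corollary}
\begin{proof}
Write $\sigma=(\Cone,\Col)$, and let $E$ be a prime divisor of $S_\sigma$. If $E$ meets $O$, then $v_E$ is the valuation of a prime divisor of $Y$. Otherwise $E$ is $G$-stable, so $\rho(E)$ spans an extremal ray of $\Cone$ disjoint from $\rho(\Col)$. An extremal ray contains a non-zero element of any generating set. Hence this ray is spanned by some $\rho(v)$, where $v$ is $P$-invariant or is the valuation of a $G$-stable prime divisor of $Y$. By Theorem~\ref{thm:LV}(\ref{LV:val}), the valuation $v_E$ is a positive multiple of $v$; in the second case the two are equal, both having value group $\ZZ$.

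So Proposition~\ref{prop:translates} applies to any affine open subset $U$ of $S_\sigma$. If $U$ meets the closed orbit, then $GU=S_\sigma$ and $PU=PS_\sigma$.
\end{proof}

The next lemma is the separation criterion of Luna and Vust.

\begin{lemma}\label{lemma:union}
Let $X_1,\dots,X_m$ be $P$-embeddings. Suppose that whenever a $P$-invariant valuation has centers on $X_i$ and $X_j$, these centers have the same local ring. Then $X_1\cup\dots\cup X_m$ is a $P$-embedding.
\end{lemma}
\begin{proof}
The union is a normal prevariety with a regular action of $P$, obtained by gluing along the $P$-stable open subsets $X_{ij}=X_i\cap X_j$. To see that it is separated, we must show that the diagonal $\Delta$ of $X_{ij}$ is closed in $X_i\times X_j$.

The closure $\overline\Delta$ is a $P$-model. Suppose that $\overline\Delta\smallsetminus\Delta$ has an irreducible component $W$. Then $W$ is $P$-stable, so it is the center of a $P$-invariant valuation $v$ by Lemma~\ref{lemma:centers}. The projections send the generic point of $W$ to the generic points of the centers of $v$ on $X_i$ and $X_j$. By assumption both lie in $X_{ij}$, so $W$ meets $X_{ij}\times X_{ij}$. This is absurd, since $\Delta$ is closed in $X_{ij}\times X_{ij}$.
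\end{proof}

\begin{theorem}[{Pezzini~\cite[Theorem~4.15]{Pe26}}]\label{thm:classification}
Sending $X$ to $\Fan(X)^\uparrow$ gives a bijection from the isomorphism classes of $P$-embeddings of $P/H$ to the strictly convex colored $P$-fans. Its inverse sends $\Fan$ to $\bigcup_{\sigma\in\Fan}PS_\sigma$.
\end{theorem}
\begin{proof}
Let $X$ be a $P$-embedding. By Theorem~\ref{thm:LV}, the set $\Fan(X)$ is finite, consists of strictly convex colored cones and is closed under taking colored faces. By the uniqueness of centers, a point of $V_G$ is in the relative interior of at most one of its members. Since $(\{0\},\varnothing)$ belongs to $\Fan(X)^\uparrow$, the latter is a strictly convex colored $P$-fan.

Each $P$-orbit of $X$ contains a dense $G$-orbit $Z$, and $\sigma_Z\in\Fan(X)^\uparrow$ by Proposition~\ref{prop:orbits}. So the open subsets $S_\sigma\subseteq X$ with $\sigma\in\Fan(X)^\uparrow$ meet every $P$-orbit, that is,
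\[
X=\bigcup_{\sigma\in\Fan(X)^\uparrow}PS_\sigma.
\]
This proves injectivity.

Now let $\Fan$ be a strictly convex colored $P$-fan. For $\sigma\in\Fan$, the set $PS_\sigma$ is a $P$-embedding by Corollary~\ref{cor:simple}. Any $P$-stable subvariety of $PS_\sigma$ meets $S_\sigma$, so it is the closure of a $G$-orbit $Z\subseteq S_\sigma$. Then $\sigma_Z$ is a colored face of $\sigma$, and it is $P$-invariant by Proposition~\ref{prop:orbits}. We conclude:
\begin{equation}\label{eq:stable}
\text{every $P$-stable subvariety of $PS_\sigma$ is the closure of a $G$-orbit $Z$ with $\sigma_Z\in\Fan$.}
\end{equation}

Suppose that a $P$-invariant valuation $v$ has a center on $PS_\sigma$. By~\eqref{eq:stable} and Theorem~\ref{thm:LV}(\ref{LV:center}), this center is $\overline Z$, where $\sigma_Z$ is the unique member $\tau$ of $\Fan$ containing $\rho(v)$ in its relative interior. By Theorem~\ref{thm:LV}(\ref{LV:open}), its local ring is that of the closed orbit of $S_\tau$, which does not depend on $\sigma$. So Lemma~\ref{lemma:union} shows that $X=\bigcup_{\sigma\in\Fan}PS_\sigma$ is a $P$-embedding.

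We have $\Fan\subseteq\Fan(X)^\uparrow$ because $X$ contains each $S_\sigma$. The reverse inclusion follows from Proposition~\ref{prop:orbits} and~\eqref{eq:stable}, since any $P$-stable subvariety of $X$ meets some $PS_\sigma$.
\end{proof}

\begin{remark}
The construction of $X$ uses the disjointness of the relative interiors only at the points of $V_P$. So for strictly convex colored $P$-fans, it makes no difference whether this condition is imposed on $V_P$ or on $V_G$.
\end{remark}

\begin{corollary}\label{cor:complete}
A $G$-embedding $S$ is an open subset of a $P$-embedding if and only if all the members of $\Fan(S)$ are $P$-equivariant. If $S$ is complete, this holds if and only if $S$ is itself a $P$-embedding.
\end{corollary}
\begin{proof}
The condition is necessary by Proposition~\ref{prop:orbits}. If it holds, then $PS$ is the union of the $P$-embeddings $PS_\sigma$ with $\sigma\in\Fan(S)$. A center of a $P$-invariant valuation on any of them meets $S$, so its local ring is that of the center on $S$. Hence $PS$ is a $P$-embedding by Lemma~\ref{lemma:union}. If $S$ is complete, it is open and closed in $PS$.
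\end{proof}

\section{The existence of simple $G$-embeddings}\label{s:simple}

The proof of Theorem~\ref{thm:classification} is complete. As announced, we add a proof of the existence of $S_\sigma$, in the manner of the $B$-charts of~\cite{LV83,Ti11}. We apply Lemma~\ref{lemma:sections} and Proposition~\ref{prop:translates}, which do not depend on Theorem~\ref{thm:LV}, with $G$ and $O$ in place of $P$ and $Y$.

Let $O_B$ be the open $B$-orbit, which is affine. We need~\cite[Corollary~1.7]{Kn91}, as does the construction in~\cite{Pe26}. It states that for a non-zero $f\in\CC[O_B]$ and a $G$-invariant valuation $v$, there are a $B$-eigenvector $f'\in K$ and an integer $n>0$ with
\begin{equation}\label{eq:knop}
v(f')=nv(f),\qquad w(f')\geq nw(f),
\end{equation}
for all valuations $w$ which are $G$-invariant or given by a color.

\begin{proposition}[{\cite[Theorem~3.1]{Kn91}}]
Every strictly convex colored cone $(\Cone,\Col)$ is the colored cone of an orbit of some $G$-embedding.
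\end{proposition}
\begin{proof}
Let $\Val$ consist of the valuations of the colors in $\Col$ and of non-trivial $G$-invariant valuations $v_1,\dots,v_r$, chosen so that $\rho(\Val)$ generates $\Cone$. Consider the normal algebra
\[
A=\{f\in\CC[O_B]\mid w(f)\geq0\text{ for all }w\in\Val\}.
\]
The weights of its $B$-eigenvectors are the elements of $\Xi$ that are non-negative on $\Cone$.

Take a $G$-linearized line bundle $L$ on $O$ with a $B$-eigensection $s$ vanishing exactly on the colors not in $\Col$. Let $R_n$ be the space of sections $t$ of $L^n$ with $v_i(t/s^n)\geq0$ for all $i$. Then $A=\bigcup_n s^{-n}R_n$, and the algebra $R=\bigoplus_{n\geq0}R_n$ is $G$-stable by Lemma~\ref{lemma:sections}. The homogeneous $B$-eigenvectors of $R$ correspond, up to scalars, to the points of $\Xi\times\ZZ$ satisfying finitely many rational linear inequalities. By Gordan's lemma they are monomials in finitely many of them, and the $G$-modules generated by these generate $R$. So $R$ and $A$ are finitely generated.

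By strict convexity, some $B$-eigenvector $h\in A$ has $w(h)>0$ for all $w\in\Val$, and then $A[1/h]=\CC[O_B]$. Thus $U=\Spec A$ is a normal affine model containing $O_B$. By the definition of $A$, the valuation of each prime divisor of $U$ outside $O_B$ is proportional to an element of $\Val$. So $GU$ is a $G$-embedding by Proposition~\ref{prop:translates}.

Choose a $G$-invariant valuation $v$ with $\rho(v)\in\Cone^\circ$. For a non-zero $f\in A$, the eigenvector $f'$ of~\eqref{eq:knop} lies in $A$, whence $v(f)\geq0$. So $v$ has a center on $GU$ which meets $U$, and it is the closure of an orbit $Z$. If $v(f)=0$, then the weight of $f'$ vanishes on all of $\Cone$, so $w(f)=0$ for all $w\in\Val$. It follows that the $B$-stable prime divisors containing $Z$ are exactly those meeting $U$. Hence $\Cone_Z$ and $\Cone$ have the same dual cone, and $\Col_Z\subseteq\Col$. Finally, each $D\in\Col$ meets $U$, since $v_D$ is non-negative on $A$. Therefore $\sigma_Z=(\Cone,\Col)$.
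\end{proof}

\begin{thebibliography}{KKLV89}

\bibitem[Kn91]{Kn91} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proceedings of the Hyderabad Conference on Algebraic Groups (1989), Manoj Prakashan, Madras, 1991, 225--249.

\bibitem[KKLV89]{KKLV89} F.~Knop, H.~Kraft, D.~Luna, Th.~Vust, \emph{Local properties of algebraic group actions}, Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem.~13, Birkh\"auser, Basel, 1989, 63--75.

\bibitem[LV83]{LV83} D.~Luna, Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Pe17]{Pe17} G.~Pezzini, \emph{Spherical subgroups of Kac--Moody groups and transitive actions on spherical varieties}, Adv. Math. \textbf{312} (2017), 680--736.

\bibitem[Pe26]{Pe26} G.~Pezzini, \emph{The Knop-Luna-Vust theory of spherical embeddings, extended to non-reductive groups}, arXiv:2607.07412 (2026).

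\bibitem[Su74]{Su74} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Ti11]{Ti11} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci.~138, Springer, Heidelberg, 2011.

\bibitem[We55]{We55} A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

\end{thebibliography}

\end{document}
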